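\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A Liouville type theorem for steady MHD and Hall-MHD]{A short proof of a Liouville type theorem for the steady MHD and Hall-MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Wang proved that a smooth solution of the steady MHD or Hall-MHD equations in $\R^3$ is trivial if $u\in BMO^{-1}(\R^3)$ and $B\in L^{6,\infty}(\R^3)$. We give a short proof of their theorem by testing the momentum equation with the curl of a truncated vector potential of $u$. The pressure drops out, and no Stokes estimate, Bogovskii operator or iteration lemma is needed.
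\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stationary system
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
&-\Delta B+u\cdot\nabla B-B\cdot\nabla u=\alpha\,\nabla\times((\nabla\times B)\times B),\\
&\dv u=\dv B=0
\end{aligned}
\right.
\qquad\text{in }\R^3
\end{equation}
for the velocity $u$, the magnetic field $B$ and the pressure $p$ of a conducting fluid. The constant $\alpha\in\R$ is arbitrary. The value $\alpha=0$ gives the equations of magnetohydrodynamics (MHD), and $\alpha=1$ gives the Hall-MHD equations of plasma physics (see \cite{CDL}).

For $B=0$ these are the Navier--Stokes equations. Leray's Liouville problem asks whether a solution that has finite Dirichlet integral and vanishes at infinity must be zero. Galdi \cite{Galdi} gave a positive answer for $u\in L^{9/2}$. Seregin showed that solutions in $L^6\cap BMO^{-1}$ vanish \cite{Se}, and later removed the $L^6$ assumption \cite{Se2}. Chae--Wolf \cite{CW1} and Bang--Yang \cite{BY} further weakened the condition on the mean oscillation of a potential of $u$.

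For the MHD equations, Chae--Weng \cite{ChaeWeng} treated solutions with finite Dirichlet integral and $u\in L^3$, and Schulz \cite{Schulz} treated $u,B\in L^6\cap BMO^{-1}$. Conditions on potentials of both fields are studied in \cite{CW2,CKW,LY}, and growth conditions on Lebesgue norms in \cite{CNY,Zhang}. Chen--Li--Wang \cite{CLW} found that it is enough to control a potential of $u$ and the weak $L^6$ norm of $B$. Our purpose is to give a simpler proof of that result.

We write $B(r)$ for the ball of radius $r$ about the origin, $T(r)=B(2r)\setminus B(r)$, and $f_E$ for the mean of $f$ over $E$. The condition $u\in BMO^{-1}(\R^3)$ means that $u=\nabla\cdot\Phi$, that is, $u_j=\partial_i\Phi_{ij}$, for some matrix field $\Phi\in BMO(\R^3)$. We do not assume that $\Phi$ is skew-symmetric. By the John--Nirenberg inequality \cite{JN}, there is $M<\infty$ such that
\begin{equation}\label{eq:osc}
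\|\Phi-\Phi_{B(r)}\|_{L^6(B(r))}\le Mr^{1/2}\qquad\text{for all }r\ge1.
\end{equation}
The condition $B\in L^{6,\infty}(\R^3)$ means that $\sup_{\lambda>0}\lambda^6|\{|B|>\lambda\}|<\infty$.

\begin{theorem}[{\cite[Theorem 1]{CLW}}]\label{thm:main}
For any $\alpha\in\R$, every smooth solution $(u,B,p)$ of \eqref{eq:MHD} with $u\in BMO^{-1}(\R^3)$ and $B\in L^{6,\infty}(\R^3)$ satisfies $u=B=0$.
\end{theorem}

\begin{remark}
The proof in \cite{CLW}, which is the only earlier one we know, tests the momentum equation with $\phi u$ for a cut-off function $\phi$. The pressure is then estimated twice, through an interior $W^{2,q}$ estimate for the Stokes system refined by a covering argument. That proof also uses three nested cut-offs, Giaquinta's iteration lemma, H\"older and interpolation inequalities in Lorentz spaces, and a bilinear estimate in $\dot W^{1,2}\cap BMO^{-1}$.

None of these is used below. We write $u=\nabla\times A$ and test with
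\[
\nabla\times(\phi A)=\phi u+\nabla\phi\times A.
\]
The correction $\nabla\phi\times A$ is supported in an annulus and is bounded pointwise by $|\nabla\phi||A|$. Its product with the Lorentz force therefore has the same size as the magnetic terms already present. It also carries a power of the cut-off, so the errors can be absorbed without iteration. Even for $B=0$, this removes the Bogovskii correction and the iteration from the argument of \cite{Se2}.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Truncating a solenoidal field through its potential is the classical device behind the Leray--Hopf extension (see \cite[Chapter IX]{Galdi}). The identity in \eqref{eq:gradA} is a variant of the one behind Seregin's \cite[Lemma 2.1]{Se2}. The integration by parts leading to \eqref{eq:Y} is due to Chae--Wolf \cite{CW1} and is also used in \cite{CLW}. From \cite{CLW} we keep the integration by parts in the term $I_3$, and the plan of proving $B\in L^6$ before proving that the solution vanishes.
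\end{remark}

Apart from Sobolev's inequality and elementary facts about the Laplacian, the only tool we need is the Calder\'on--Zygmund inequality for the Newtonian potential \cite[Theorem 9.9]{GT}.

\begin{lemma}\label{lem:CZ}
If $\Omega\subset\R^3$ is a ball and $f\in L^6(\Omega)$, there is $N\in W^{2,6}(\Omega)$ with $-\Delta N=f$ and $\|\nabla^2N\|_{L^6(\Omega)}\le C\|f\|_{L^6(\Omega)}$, where $C$ is an absolute constant.
\end{lemma}

Below, constants $C$ may depend on $M$ and, in Step III, on $\alpha$ and $\|B\|_{L^{6,\infty}}$. They never depend on $r$.

\section{Proof of Theorem \ref{thm:main}}

We first replace $\Phi$ by a divergence-free vector potential. If $BMO^{-1}$ is defined through such a potential, as in \cite{Se2}, this step and Lemma \ref{lem:CZ} can be skipped.

\begin{lemma}\label{lem:A}
Let $u=\nabla\cdot\Phi$ be smooth and divergence free, and assume \eqref{eq:osc}. For each $r\ge1$ there is a smooth vector field $A$ on $B(2r)$ such that
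\begin{equation}\label{eq:A}
\nabla\times A=u,\qquad \dv A=0,\qquad \|A\|_{L^q(B(2r))}\le Cr^{3/q}\quad(1\le q\le6).
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:CZ} to solve $-\Delta N=\Phi-\Phi_{B(3r)}$ in $B(3r)$, entry by entry, and put $V=\nabla\cdot N$. Then
\[
-\Delta V=u\quad\text{in }B(3r),\qquad \|\nabla V\|_{L^6(B(3r))}\le Cr^{1/2}.
\]
Thus $V$ is smooth and $h=\dv V$ is harmonic in $B(3r)$. By the mean value property, $|\nabla h|\le Cr^{-3/2}\|h\|_{L^6(B(3r))}\le Cr^{-1}$ in $B(2r)$.

As in the Poincar\'e lemma, let $H(x)=\int_0^1t\,(\nabla h)(tx)\,dt$. This field is curl free and divergence free, so $\dv(x\times H)=0$ and
\[
\nabla\times(x\times H)=-2H-x\cdot\nabla H=-\int_0^1\frac{d}{dt}\big[t^2(\nabla h)(tx)\big]\,dt=-\nabla h.
\]
Since $\nabla\times\nabla\times V=u+\nabla h$, the field $A=\nabla\times V+x\times H$ satisfies the two equations in \eqref{eq:A}. As $|x\times H|\le C$ in $B(2r)$, the bound holds for $q=6$, and H\"older's inequality gives it for $q<6$.
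\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r\ge1$ and take $A$ from Lemma \ref{lem:A}. Choose $\eta\in C_c^\infty(B(2r))$ with $0\le\eta\le1$, $\eta=1$ on $B(r)$ and $|\nabla^k\eta|\le Cr^{-k}$ for $k=1,2$. Put $\phi=\eta^4$. The derivatives of $\phi$ vanish outside $T(r)$, and
\begin{equation}\label{eq:phi}
|\nabla\phi|\le Cr^{-1}\eta^3,\qquad |\nabla^2\phi|\le Cr^{-2}\eta^2.
\end{equation}
Integrals and norms with no domain indicated are taken over $B(2r)$. We set
\[
\omega=\nabla\times u,\qquad J=\nabla\times B,\qquad D=(|\nabla u|^2+|\nabla B|^2)^{1/2},\qquad X=\|\eta^2D\|_{L^2}.
\]

\medskip
\noindent{\bf Step I. A Caccioppoli type inequality without pressure.}

Let $w=\nabla\phi\times A$. The field $\phi u+w=\nabla\times(\phi A)$ is divergence free and compactly supported, hence orthogonal to gradients. We test the first equation of \eqref{eq:MHD} with it. Since $u\cdot\nabla u=\omega\times u+\frac12\nabla|u|^2$ and $(\omega\times u)\cdot u=0$, we get
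\[
\int\nabla u:\nabla(\phi u+w)=\int(B\cdot\nabla B-\omega\times u)\cdot w+\int\phi\,(B\cdot\nabla B)\cdot u.
\]
We test the second equation with $\phi B$. Since $(J\times B)\cdot J=0$, we get
\begin{align*}
\int\nabla B:\nabla(\phi B)={}&\frac12\int|B|^2u\cdot\nabla\phi+\int\phi\,(B\cdot\nabla u)\cdot B\\
&+\alpha\int(J\times B)\cdot(\nabla\phi\times B).
\end{align*}
Add the two identities and use $\int\phi\,B\cdot\nabla(u\cdot B)=-\int(u\cdot B)(B\cdot\nabla\phi)$. This gives $X^2=I_1+I_2+I_3+I_4$, where, with $Z=\frac12|B|^2\nabla\phi-(B\cdot\nabla\phi)B$,
\begin{align*}
I_1&=-\int\big[(\nabla\phi\cdot\nabla u)\cdot u+(\nabla\phi\cdot\nabla B)\cdot B+\nabla u:\nabla w\big],\\
I_2&=\int(B\cdot\nabla B-\omega\times u)\cdot w,\\
I_3&=\int u\cdot Z=\int A\cdot(\nabla\times Z),\\
I_4&=\alpha\int(J\times B)\cdot(\nabla\phi\times B).
\end{align*}
We bound the integrands pointwise, using \eqref{eq:phi} and $|u|\le C|\nabla A|$:
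\begin{align*}
|I_1|&\le\frac Cr\int_{T(r)}\eta^2D\,\big(\eta|\nabla A|+r^{-1}|A|+|B|\big),\\
|I_2|+|I_3|&\le\frac Cr\int_{T(r)}\eta^2D\,|A|\big(\eta|u|+|B|\big)+\frac C{r^2}\int_{T(r)}|A||B|^2,\\
|I_4|&\le\frac Cr\int_{T(r)}\eta^2D\,|\alpha||B|^2.
\end{align*}
By Young's inequality the factor $\eta^2D$ is absorbed into $X^2$, and we obtain
\begin{equation}\label{eq:cacc}
\begin{aligned}
X^2\le{}&\frac C{r^2}\int\big(\eta^2|\nabla A|^2+r^{-2}|A|^2+|A|^2|\eta u|^2\big)\\
&+\frac C{r^2}\int_{T(r)}\big((1+|A|^2)|B|^2+\alpha^2|B|^4\big).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Step II. A bound in terms of the magnetic field alone.}

Since $\|1+|A|^2\|_{L^3}\le Cr$ by \eqref{eq:A}, the second line of \eqref{eq:cacc} is at most $CK(r)$, where
\[
K(r)=r^{-1}\|B\|_{L^3(T(r))}^2+\alpha^2r^{-2}\|B\|_{L^4(T(r))}^4.
\]
We claim that the integral in the first line is at most $C(r^{3/2}X+r)$. By \eqref{eq:A} we have $r^{-2}\int|A|^2\le Cr$ and $-\Delta A=\omega$, so
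\begin{equation}\label{eq:gradA}
\int\eta^2|\nabla A|^2=\int\eta^2A\cdot\omega+\frac12\int|A|^2\Delta(\eta^2)\le C(r^{3/2}X+r).
\end{equation}
For the remaining term let $Y=\|\eta u\|_{L^3}$. The field $|u|u$ is $C^1$, with gradient bounded by $C|u||\nabla u|$. Integration by parts and H\"older's inequality give
\begin{align*}
Y^3=\int A\cdot\nabla\times(\eta^3|u|u)
&\le C\|A\|_{L^6}XY+Cr^{-1}\|A\|_{L^3}Y^2\\
&\le C(r^{1/2}XY+Y^2).
\end{align*}
By Young's inequality it follows that
\begin{equation}\label{eq:Y}
Y^2\le C(r^{1/2}X+1).
\end{equation}
Hence $\int|A|^2|\eta u|^2\le\|A\|_{L^6}^2Y^2\le C(r^{3/2}X+r)$, which proves the claim.

Now \eqref{eq:cacc} reads $X^2\le C(r^{-1/2}X+r^{-1}+K(r))$. Together with \eqref{eq:Y} and Young's inequality, this yields
\[
X^2+r^{-1}Y^2\le C\big(r^{-1}+K(r)\big).
\]
On the other hand, by Sobolev's inequality and $\|\nabla\eta\|_{L^6}^2\le Cr^{-1}$,
\[
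\|\eta^2u\|_{L^6}^2+\|\eta^2B\|_{L^6}^2\le CX^2+Cr^{-1}\big(Y^2+\|B\|_{L^3(T(r))}^2\big).
\]
We conclude that
\begin{equation}\label{eq:key}
\|u\|_{L^6(B(r))}^2+\|B\|_{L^6(B(r))}^2\le C\big(r^{-1}+K(r)\big)\qquad\text{for all }r\ge1.
\end{equation}

\medskip
\noindent{\bf Step III. Vanishing of the solution.}

We apply \eqref{eq:key} twice. Since $B\in L^{6,\infty}(\R^3)$, for $q=3,4$ we have
\[
\int_{T(r)}|B|^q\le C\int_0^\infty\lambda^{q-1}\min\{r^3,\lambda^{-6}\}\,d\lambda\le Cr^{3-q/2}.
\]
So $K(r)$ is bounded for $r\ge1$, and \eqref{eq:key} shows that $B\in L^6(\R^3)$. H\"older's inequality then gives
\[
K(r)\le C\|B\|_{L^6(T(r))}^2+Cr^{-1}\|B\|_{L^6(T(r))}^4\longrightarrow0\qquad\text{as }r\to\infty.
\]
Letting $r\to\infty$ in \eqref{eq:key}, we obtain $u=B=0$.
\end{proof}

\begin{remark}
To deduce $B\in L^6(\R^3)$ from \eqref{eq:key}, it suffices that $K$ be bounded along one sequence $r_k\to\infty$. The conclusion therefore holds under the weaker assumptions \eqref{eq:osc} and $\liminf_{r\to\infty}K(r)<\infty$. For the MHD equations the latter is just $\liminf_{r\to\infty}r^{-1/2}\|B\|_{L^3(T(r))}<\infty$.
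\end{remark}

\end{document}
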